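\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}

\title{Jordan's Theorem for Finite Quantum Groups}
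\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that if a finite quantum group has a faithful representation of dimension $n$ and its dual has one of dimension $k$, then the irreducible representations of both have dimension bounded in terms of $n$ and $k$. For finite groups this is equivalent to Jordan's theorem on abelian normal subgroups. We show by examples that both hypotheses are needed and that the conclusion cannot be stated in terms of normal subgroups. We also give an application to complex Hadamard matrices of finite depth.
\end{abstract}

\maketitle

\section{Introduction}
Finite quantum groups were introduced by Kac and Paljutkin \cite{KP}, and they are the finite dimensional case of the compact quantum groups of Woronowicz \cite{Wor87,Wor88}. A recurring question is how much of the structure theory of groups survives in this setting. Wang \cite{Wang} studied normal subgroups and simplicity. Patri \cite{Patri} added inner automorphisms and the center, and compared their behaviour with the classical case.

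These works supply the notions. Classically, the notions are powerful because of theorems which force normal subgroups to exist. The oldest of these is due to Jordan \cite{Jordan}: a finite subgroup of $U(k)$ has an abelian normal subgroup of index bounded in terms of $k$. By a theorem of Isaacs and Passman \cite{IP}, it is equivalent to say that all irreducible representations of such a group have dimension bounded in terms of $k$. We prove this second form for every finite quantum group.

\begin{thm}\label{main}
For all $n,k\geq1$ there is a number $J(n,k)$ with the following property. Let $G$ be a finite quantum group with a faithful representation of dimension $n$, and suppose that its dual $\widehat G$ has a faithful representation of dimension $k$. Then every irreducible representation of $G$ and of $\widehat G$ has dimension at most $J(n,k)$.
\end{thm}

If $G$ is the dual of a finite group $\Gamma\subseteq U(k)$, the first hypothesis says that $\Gamma$ has $n$ generators. This always holds with $n=\lfloor 3k/2\rfloor$ \cite{KR}, so Theorem \ref{main} contains Jordan's theorem. For quantum groups, neither hypothesis follows from the other. Moreover, there are infinitely many finite quantum groups with the same $n$ and $k$ and no non-trivial proper normal subgroup. So it is the bound on dimensions that survives, and not the normal subgroup.

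We make no assumption on the structure of $G$; in particular we do not assume that it is weakly group-theoretical in the sense of \cite{ENO}. The proof uses the $C^*$-structure, and it gives no explicit value for $J(n,k)$.

The usual proof of Jordan's theorem iterates commutators of elements close to the identity, and this has no meaning for a quantum group. We instead encode $G$ by a biunitary matrix, as in the work of Banica and Bichon \cite{Ban,BB}, and study the Zariski closure of all the matrices so obtained. These matrices have finite order by a theorem of Etingof and Gelaki \cite{EG}. Bisch and Nicoara \cite{BN} have used finite order as an obstruction to finite depth for individual commuting squares. We use it in families, through Laurent's theorem \cite{Lau}. It yields curves along which all eigenvalues move at constant speed. The velocity of such a curve defines a length functional on a limiting compact quantum group. The main step is to show that this functional is central, that is, invariant under conjugation.

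The variance computation in Section 5 adapts one of Erschler and Ozawa \cite{EO} for random walks on groups. The cyclic trace formula in Section 7 is familiar from higher Frobenius--Schur indicators \cite{KSZ}. Quantum groups with representations of bounded dimension, and their relation to polynomial identities, have been studied in \cite{BC,KS}. We know of no earlier result which derives such a bound from the dimensions of faithful representations alone.

The paper is arranged as follows.\\
Section 2 fixes notation and states the results that we quote.\\
Section 3 constructs the curves (Proposition \ref{curves}) and reduces Theorem \ref{main} to a statement about a single curve (Theorem \ref{curve}).\\
Section 4 attaches a compact quantum group to such a curve.\\
Section 5 gives a criterion for a length functional to be central (Proposition \ref{variance}).\\
Section 6 shows that the length functional of the curve is central (Theorem \ref{central}).\\
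Section 7 deduces a multiplicity one property (Proposition \ref{multone}) and completes the proof.\\
Section 8 contains the examples and the application to Hadamard matrices.\\
The Appendix contains a Hopf algebra computation used in Section 6.

\section{Preliminaries}
We write $\Tr$ for the trace, $\tr$ for the normalised trace and $\|X\|_2=\tr(X^*X)^{1/2}$. On a tensor product, $\tr_i$ is the normalised partial trace over the $i$-th leg and $t_i$ is the transpose on that leg. The \emph{slices} of $Z\in\End(E)\otimes\End(Y)$ are the operators $(\omega\otimes\id)(Z)$, with $\omega$ a linear functional. We use Sweedler's notation $\Delta(x)=x_1\otimes x_2$. All our Hopf algebras satisfy $S^2=\id$, so $x_2S(x_1)=S(x_2)x_1=\eps(x)1$. Inner products are linear in the second variable.

\begin{defn}
A \emph{finite quantum group} $G$ is given by a finite dimensional Hopf $C^*$-algebra $H=C(G)$. Its dual $\widehat G$ is given by $H^*$. A unitary representation $u$ of $G$ is \emph{faithful} if every irreducible representation is contained in a tensor product of copies of $u$ and $\bar u$.
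\end{defn}

Representations of $\widehat G$ are the same as $*$-representations of $H$. We use the following known results.
\begin{itemize}
\item (Etingof--Gelaki \cite[Theorem 4.3]{EG}) For each finite quantum group there is $e\geq1$, its \emph{exponent}, such that $x_1x_2\cdots x_e=\eps(x)1$ for all $x\in H$. Hence $w^e=1$ for every representation $w\in M_N(H)$.
\item (Laurent \cite{Lau}) An irreducible closed subvariety of $(\C^\times)^r$ in which the torsion points are Zariski dense is a translate of a subtorus by a torsion point.
\item (Amitsur--Levitzki \cite{AL}) The algebra $M_N(\C)$ satisfies the standard polynomial identity $s_{2J}$ of degree $2J$ if and only if $N\leq J$.
\item (Rellich, see \cite[Chapter II]{Kato}) A real analytic one-parameter family of self-adjoint matrices has analytic eigenvalues and eigenprojections.
\end{itemize}

Let $A$ be the Hopf $*$-algebra of the free orthogonal quantum group $O_n^+$. It is generated by the self-adjoint entries of a universal orthogonal matrix $u=(u_{ij})$. For a $*$-representation $\rho$ of $A$ on a finite dimensional Hilbert space $Y$, put
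\[
U_Y=(\id\otimes\rho)(u),\qquad U_{a,Y}=(\id\otimes\rho)(u^{\otimes a}),\qquad T_Y=\tr_1U_Y .
\]
Let $\Inv(\rho)\subseteq Y$ be the subspace on which $A$ acts by the counit. We have $U_{Y\otimes Y'}=(U_Y)_{12}(U_{Y'})_{13}$, and the orthogonality of $u$ gives
\begin{gather}
\tr_1\big((U_Y)_{12}Z_{13}(U_Y)_{12}^*\big)=1\otimes\tr_1Z,\label{biunit}\\
1-T_Y=\tfrac12\tr_1\big((U_Y-1)^*(U_Y-1)\big),\qquad \Tr U_{a,Y}=n^a\Tr T_Y^a.\label{transfer}
\end{gather}
So $T_Y$ is a self-adjoint contraction with fixed space $\Inv(\rho)$. Applied to $Y'\otimes\overline Y$, this shows that the intertwiners $Y\to Y'$ are the fixed points of the self-adjoint contraction
\begin{equation}\label{markov}
X\longmapsto\tr_1\big(U_{Y'}(1\otimes X)U_Y^*\big).
\end{equation}

Consider the algebraic variety
\[
\cW=\{U\in GL(\C^n\otimes\C^k): U^{t_1}=U^{-1}=U^{t_2}\}.
\]
A unitary $U\in\cW$ is the same as a $*$-representation $\pi$ of $A$ on $\C^k$ with $\pi(Sx)=\pi(x)^t$. We write $U_{a,b}=(\id\otimes\pi^{\otimes b})(u^{\otimes a})$. This is a product of $ab$ copies of $U$ acting on pairs of legs, so it makes sense for every $U\in\cW$.

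\begin{defn}
We call $U\in\cW$ \emph{finite} if $U=(\id\otimes\pi)(u)$, where $u$ and $\pi$ are faithful orthogonal representations of a finite quantum group $G$ and of $\widehat G$, each fixing the first basis vector. The set of finite elements is denoted by $\cF$.
\end{defn}

In this situation we regard $H=C(G)$ as a quotient of $A$. The map $\pi^{\otimes b}$ is injective on $H$ for large $b$, and $U_{a,b}^e=1$ for all $a,b$.

\section{Families of Finite Quantum Groups}
\begin{pro}\label{curves}
Let $\cX$ be an irreducible component of the Zariski closure of $\cF$. There is a real analytic map $t\mapsto U(t)$, from a ball around $0$ in a real vector space to the unitaries in $\cX$, with the following properties.
\begin{enumerate}
\item $U(0)$ is finite, and the image of the map is Zariski dense in $\cX$.
\item For all $a,b$, the eigenvalues of $U_{a,b}(t)$, counted with multiplicity, are $\zeta_je^{i\ell_j(t)}$, where the $\zeta_j$ are constants and the $\ell_j$ are real linear forms.
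\end{enumerate}
\end{pro}
\begin{proof}
The set $\cF\cap\cX$ is Zariski dense in $\cX$. Regard the eigenvalues of all the $U_{a,b}$ as elements of an algebraic closure of the function field $\C(\cX)$. Suppose that $\lambda_1,\dots,\lambda_r$ are such eigenvalues and that no non-trivial monomial in them is a root of unity. Choose an irreducible finite \'etale cover $\cX'$ of a smooth open subset of $\cX$, with function field $\C(\cX)(\lambda_1,\dots,\lambda_r)$, on which the $\lambda_i$ are invertible regular functions. The points above $\cF$ are dense in $\cX'$, and $\lambda=(\lambda_1,\dots,\lambda_r)$ maps them to torsion points. By Laurent's theorem, the closure of $\lambda(\cX')$ is a torsion translate of a subtorus. By the choice of the $\lambda_i$, it is all of $(\C^\times)^r$. In particular $r\leq\dim\cX$.

Take $r$ maximal. Then every eigenvalue of every $U_{a,b}$ has a positive power which is a monomial in the $\lambda_i$. After shrinking the open subset, we may assume that $\lambda$ is a submersion. Choose a finite point $U_0$ in this open subset, and a point of $\cX'$ above it. The $\lambda_i$ become holomorphic functions near $U_0$, and we write $\lambda_i=\lambda_i(U_0)e^{i\vartheta_i}$ with $\vartheta_i(U_0)=0$.

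The antiholomorphic involution $U\mapsto(U^*)^{-1}$ fixes $\cF$ pointwise, so it preserves $\cX$. Near $U_0$ its fixed set in $\cX$ is a real analytic manifold $M$ whose complexification is $\cX$. So every neighbourhood of $U_0$ in $M$ is Zariski dense. The $\vartheta_i$ are real on $M$ and have independent differentials. Complete them to a real analytic chart $t$ of $M$ centred at $U_0$, with image a ball.

Each eigenvalue of $U_{a,b}$ is a root of a polynomial $z^N-\prod\lambda_i^{m_i}$. Near $U_0$, all roots of this polynomial are of the form $\zeta e^{i\ell}$, with $\ell$ a rational combination of the $\vartheta_i$. This factorises the characteristic polynomial of $U_{a,b}$ as in (2) near $U_0$, and hence on the whole ball by analytic continuation.
\end{proof}

The next theorem is proved in Sections 4--7.

\begin{thm}\label{curve}
Let $\theta\mapsto U(\theta)$ be a real analytic curve of unitaries in $\cW$, defined on an interval around $0$, and let $\pi_\theta$ be the corresponding representations of $A$. Assume the following.
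\begin{enumerate}
\item $U(0)$ is finite, coming from $H=C(G)$.
\item For each $\theta$ there is a real unit vector $\eta$ such that $U(\theta)=1$ on $\eta\otimes\C^k$.
\item For all $a,b$, the eigenvalues of $U_{a,b}(\theta)$, counted with multiplicity, are $\zeta_je^{i\theta\ell_j}$ with constants $\zeta_j\in\C$ and $\ell_j\in\mathbb R$.
\end{enumerate}
Choose $b_0$ such that $\pi_0^{\otimes b_0}$ is injective on $H$, and put $J=k^{3b_0}$. Then $\pi_\theta^{\otimes b}(A)$ satisfies $s_{2J}$ for all $\theta$ and $b$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{curve}]
For a unitary representation $u$ of a finite quantum group, $1\oplus u\oplus\bar u$ is equivalent to an orthogonal one. So, after replacing $(n,k)$ by $(2n+1,2k+1)$, we may assume that $G$ gives a point of $\cF$.

Let $\cX$ be one of the finitely many components of the closure of $\cF$. Every point of $\cX$ is the identity on $e_1\otimes\C^k$, since this is a closed condition. Apply Theorem \ref{curve} to the lines through $0$ in the ball of Proposition \ref{curves}. The number $J$ is the same for all these lines. So for all $t$ and $b$, the algebra generated by the slices of $U_{1,b}(t)$ satisfies $s_{2J}$. This is a system of polynomial equations in $U(t)$, hence it holds on all of $\cX$.

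Let $J$ now be the largest of the numbers obtained from the components. For a point of $\cF$, the algebra generated by the slices of $U_{1,b}$ is isomorphic to $C(G)$ when $b$ is large. So $C(G)$ satisfies $s_{2J}$, and the irreducible representations of $\widehat G$ have dimension at most $J$. Exchanging $G$ and $\widehat G$ gives the bound for $G$.
\end{proof}

\section{The Limit Quantum Group}
In Sections 4, 6 and 7 we fix a curve as in Theorem \ref{curve}. When no value of $\theta$ is shown, it is $0$. For an analytic family of representations of $A$ on $Y$ we put $d_Y=U_Y'U_Y^*$, which is skew-adjoint. We write $U_b=U_{1,b}$, $d_b=U_b'U_b^*$ and $d=d_1$.

We may conjugate $U(\theta)$ by $e^{\theta X}\otimes e^{\theta Y}$ with $X\in\mathfrak{so}(n)$ and $Y\in\mathfrak{so}(k)$. This changes neither the hypotheses nor the conclusion of Theorem \ref{curve}.

\begin{lem}\label{gauge}
After such a conjugation, $\tr_1d=0$ and $\tr_2d=0$.
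\end{lem}
\begin{proof}
Conjugation replaces $d$ by $d+Z-UZU^*$, where $Z=X\otimes1+1\otimes Y$. Choose $Z$ so that $\|d\|_2$ becomes minimal. Then $\operatorname{Re}\tr(Z^*(d-U^*dU))=0$ for all such $Z$. Write $U_{ij}=\pi_0(u_{ij})$ and
\[
\alpha=\tr_1d=\frac1n\sum_{i,j}U_{ij}'U_{ij}.
\]
The operators $U_{ij}$ and $U_{ij}'$ are self-adjoint, and $U_{ij}^t=U_{ji}$. Hence both $\tr_1(U^*dU)$ and $\alpha^t$ are equal to $\alpha^*=-\alpha$. So $\alpha\in\mathfrak{so}(k)$, and taking $Z=1\otimes\alpha$ gives $\alpha=0$. The two legs play symmetric roles, so also $\tr_2d=0$.
\end{proof}

We assume this from now on. Since
\begin{equation}\label{leibniz}
d_{Y\otimes Y'}=(d_Y)_{12}+(U_Y)_{12}(d_{Y'})_{13}(U_Y)_{12}^*,
\end{equation}
it follows from \eqref{biunit} that $\tr_1d_b=0$ for all $b$.

Let $\cC_\theta(a,b)$ be the space of intertwiners from $\pi_\theta^{\otimes a}$ to $\pi_\theta^{\otimes b}$. Apply Rellich's theorem to \eqref{markov}. It gives an analytic family of orthogonal projections $E_\theta$ with range $\cC_\theta(a,b)$ for small $\theta\neq0$. Let $\cC(a,b)$ be the range of $E_0$. By continuity, these spaces are closed under composition, tensor products and adjoints. They contain the identities, and $\cC(0,2)$ contains $\sum e_p\otimes e_p$ because $U(\theta)^{t_2}=U(\theta)^{-1}$.

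By Tannaka--Krein duality \cite{Wor88}, there is a compact quantum group $L$ with an orthogonal fundamental representation $v$ on $\C^k$ such that
\[
\Hom_L(v^{\otimes a},v^{\otimes b})=\cC(a,b).
\]
Let $B$ be its Hopf $*$-algebra. Since $v$ is orthogonal, $L$ is of Kac type. Below, a representation of $L$ always means a subrepresentation of some $v^{\otimes b}$, and we denote its Hilbert space by the same letter.

\begin{lem}\label{natural}
Every $X\in\cC(a,b)$ satisfies $(1\otimes X)U_a=U_b(1\otimes X)$ and $(1\otimes X)d_a=d_b(1\otimes X)$.
\end{lem}
\begin{proof}
The family $X(\theta)=E_\theta(X)$ intertwines $U_a(\theta)$ and $U_b(\theta)$, which gives the first identity. Differentiating at $0$, we get
\[
1\otimes X'+(1\otimes X)d_a=d_b(1\otimes X)+U_b(1\otimes X')U_a^*.
\]
Applying $\tr_1$ shows that $X'$ is a fixed point of \eqref{markov}. So $U_b(1\otimes X')U_a^*=1\otimes X'$, and the second identity follows.
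\end{proof}

Thus $U_b$ and $d_b$ restrict to operators $U_y$ and $d_y$ for every representation $y$ of $L$. In particular $y$ is an $H$-module. We write $\pi^y$ for this action, $y^H$ for the invariant vectors and $p$ for the projection onto them. Vectors invariant under $L$ lie in $y^H$.

\begin{lem}\label{deform}
For every representation $y\subseteq v^{\otimes b}$ of $L$ there is an analytic family $\pi_\theta^y$ of $*$-representations of $A$ on $y$, defined for small $\theta$, such that:
\begin{enumerate}
\item $\pi^y_\theta$ is equivalent to a subrepresentation of $\pi_\theta^{\otimes b}$, and at $\theta=0$ the family gives the operators $U_y$ and $d_y$;
\item the eigenvalues of $U_{a,y}(\theta)$ are $\zeta_je^{i\theta\ell_j}$, with $\zeta_j^e=1$ and $\ell_j$ real, where $e$ is the exponent of $G$;
\item for small $\theta\neq0$ we have $\dim\Inv(\pi_\theta^y)=\dim\Hom_L(1,y)$, and $\pi_\theta^y$ is irreducible if $y$ is irreducible.
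\end{enumerate}
\end{lem}
\begin{proof}
Let $P\in\cC(b,b)$ be the projection onto $y$. Let $P(\theta)\in\cC_\theta(b,b)$ be the spectral projection of $E_\theta(P)$ for the eigenvalues near $1$. There is an analytic family of unitaries $Z(\theta)$ with $Z(0)=1$, $Z(\theta)PZ(\theta)^*=P(\theta)$ and $PZ'(0)P=0$; see \cite[II.4.2]{Kato}. Restricting $Z(\theta)^*\pi_\theta^{\otimes b}(\cdot)Z(\theta)$ to $y$ gives (1).

For each $\theta$, the eigenvalues of $U_{a,y}(\theta)$ are given by a subfamily of the functions in Theorem \ref{curve}(3). One subfamily works for uncountably many $\theta$, hence for all $\theta$ by analyticity. Together with $U_{a,y}(0)^e=1$, this gives (2).

Finally, for small $\theta\neq0$ the spaces $P(\theta)\cC_\theta(0,b)$ and $P(\theta)\cC_\theta(b,b)P(\theta)$ are the ranges of continuous families of projections. At $0$ these projections have ranges $\Hom_L(1,y)$ and $\End_L(y)$. This gives (3).
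\end{proof}

The family $U_y(\theta)$ extends holomorphically to a disc around $0$, where (2) and the trace formula in \eqref{transfer} remain valid.

\begin{lem}\label{second}
Let $\rho_\theta$ be an analytic family of $*$-representations of $A$ on $Y$ with $\tr_1d_Y=0$, and let $p$ be the projection onto $\Inv(\rho_0)$. The eigenvalues of $T_Y(\theta)$ which equal $1$ at $\theta=0$ are
\[
1-\tfrac12\mu\theta^2+O(\theta^3),
\]
where $\mu$ runs over the eigenvalues of $p\tr_1(d_Y^*d_Y)p$ on $\Inv(\rho_0)$.
\end{lem}
\begin{proof}
We have $U_Y(1\otimes p)=1\otimes p$, so $T_Y'p=\tr_1(d_Y)p=0$. By second order perturbation theory, these eigenvalues are $1+\frac12\nu\theta^2+O(\theta^3)$, with $\nu$ an eigenvalue of $pT_Y''p$. By \eqref{transfer}, $pT_Y''p=-p\tr_1(d_Y^*d_Y)p$.
\end{proof}

\section{Length Functionals}
In this section $L$ is any compact quantum group with an orthogonal fundamental representation $v$ of dimension $k$. Its Hopf $*$-algebra is $B$ and its Haar state, which is a trace, is $h$. We put $\chi=\sum v_{pp}$.

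\begin{defn}
A \emph{length functional} is a linear functional $\psi$ on $B$ such that $\psi(1)=0$, $\psi\circ S=\psi$, and $\psi(f^*f)\leq0$ for $f\in\ker\eps$.
\end{defn}

The GNS construction \cite{Sch} gives a $*$-representation $\rho$ of $B$ on a Hilbert space $\cH$ and a linear map $c:B\to\cH$, the \emph{cocycle} of $\psi$, with
\begin{align}
c(fg)&=c(f)\eps(g)+\rho(f)c(g),\label{coc}\\
\psi(fg)&=\psi(f)\eps(g)+\eps(f)\psi(g)-2\langle c(f^*),c(g)\rangle.\label{gen}
\end{align}
We call $\psi$ \emph{finite dimensional} if $\cH$ can be taken finite dimensional. We call it \emph{harmonic} if $c(\chi)=0$, or equivalently $\psi((\chi-k)^2)=0$.

For a unitary representation $y=(y_{pq})$, let $\psi(y)$ be the matrix $(\psi(y_{pq}))$. Define $c(y):y\to y\otimes\cH$ by $c(y)e_q=\sum_pe_p\otimes c(y_{pq})$. Applying \eqref{gen} to $y^*y=1$ gives
\begin{equation}\label{square}
c(y)^*c(y)=\tfrac12\big(\psi(y)+(\psi\circ S)(y)\big)=\psi(y).
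\end{equation}
By \eqref{coc}, the maps $c(y\otimes z)$ and $c(y)\otimes1$ differ by a unitary times $1\otimes c(z)$. So for every unit vector $\xi\in y\otimes z$,
\begin{equation}\label{triangle}
\Big|\,\|\psi(y\otimes z)^{1/2}\xi\|-\|(\psi(y)^{1/2}\otimes1)\xi\|\,\Big|\leq\|\psi(z)\|^{1/2}.
\end{equation}

Define $\bar\psi$ by $\bar\psi(y)=\tr(\psi(y))1$ for irreducible $y$. We say that $\psi$ is \emph{central} if $\psi=\bar\psi$. For a compact group, $\bar\psi$ is the average of $\psi$ over all inner automorphisms. The next lemma uses the familiar averaging onto characters in the Kac case, compare \cite{Bra}.

\begin{lem}\label{average}
If $\psi$ is a harmonic length functional, then so is $\bar\psi$.
\end{lem}
\begin{proof}
By the orthogonality relations, $\bar\psi=\psi\circ E$, where $E(f)=f_2\,h(S(f_1)f_3)$. The map $E$ commutes with $S$ and fixes all linear combinations of characters, in particular $1$ and $(\chi-k)^2$. Let $f\in\ker\eps$, and write $f_2\otimes f_3S(f_1)=\sum_ia_i\otimes g_i$ with the $g_i$ orthonormal for $h$. Since $h$ is a trace, $E(f^*f)=\sum a_i^*a_i$. Since $f_2S(f_1)=0$, we have $\eps(a_i)=0$. Hence $\bar\psi(f^*f)\leq0$.
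\end{proof}

\begin{pro}\label{variance}
Let $\psi$ be a harmonic length functional.
\begin{enumerate}
\item We have $\|\psi(v^{\otimes b})\|_2=O(b)$ as $b\to\infty$.
\item If $\psi$ is finite dimensional and $\|\psi(v^{\otimes b})-\bar\psi(v^{\otimes b})\|_2=o(b)$, then $\psi$ is central.
\end{enumerate}
\end{pro}
\begin{proof}
Let $c_1:B\to\cH_1$ and $c_2:B\to\cH_2$ be the cocycles of $\psi$ and $\bar\psi$. Put $c=c_1\oplus c_2$, let $\rho$ be the direct sum representation on $\cH=\cH_1\oplus\cH_2$, and let $\Xi=1\oplus(-1)$. The functional $\varphi=\psi-\bar\psi$ satisfies \eqref{gen} with $\langle\Xi c(f^*),c(g)\rangle$ in the last term. By induction on $b$,
\[
\varphi(v^{\otimes b})=\sum_i\varphi(v)_i-2\sum_{i<j}C_{ij}.
\]
Here $\varphi(v)_i$ acts on the $i$-th leg, and $C_{ij}$ acts on the legs $i,\dots,j$ with matrix entries
\[
\big\langle\Xi c(v_{p_iq_i}),\ \rho(v_{p_{i+1}q_{i+1}}\cdots v_{p_{j-1}q_{j-1}})\,c(v_{p_jq_j})\big\rangle.
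\]
Since $c(\chi)=0$, the partial traces of $C_{ij}$ over leg $i$ and over leg $j$ both vanish. So the $C_{ij}$ are orthogonal to each other and to all the $\varphi(v)_l$. Define
\[
Q=\frac1k\sum_{p,q}|c(v_{pq})\rangle\langle c(v_{pq})|,\qquad
\Psi(X)=\frac1k\sum_{p,q}\rho(v_{pq})X\rho(v_{pq}).
\]
As in \eqref{markov}, $\Psi$ is a self-adjoint contraction on the Hilbert--Schmidt operators on $\cH$, and its fixed points are those which commute with $\rho(B)$. Summing the squared moduli of the entries of $C_{ij}$ gives
\begin{equation}\label{expansion}
\|\varphi(v^{\otimes b})\|_2^2=\Big\|\sum_i\varphi(v)_i\Big\|_2^2+4\sum_{m=0}^{b-2}(b-1-m)\Tr\big(\Xi Q\Xi\,\Psi^m(Q)\big).
\end{equation}
The same formula holds for $\psi$, with $c_1$ in place of $c$ and $1$ in place of $\Xi$. This proves (1).

For (2), let $\bar Q\geq0$ be the limit of the Ces\`aro averages of $\Psi^m(Q)$. It is the orthogonal projection of $Q$ onto the fixed points of $\Psi$. Since $\Xi$ commutes with $\rho(B)$, we have $\Tr(\Xi Q\Xi\bar Q)=\Tr(\Xi\bar Q\Xi\bar Q)$. So the last term of \eqref{expansion} is
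\[
2b^2\Big(\Tr\big((\bar Q^{1/2}\Xi\bar Q^{1/2})^2\big)+o(1)\Big).
\]
The hypothesis forces $\bar Q^{1/2}\Xi\bar Q^{1/2}=0$. Thus the form $\langle\Xi\cdot,\cdot\rangle$ vanishes on the closed range $\mathcal R$ of $\bar Q$.

Let $\cH_0$ be the closed span of the finite dimensional invariant subspaces of $\cH$. It contains $\cH_1$. It also contains $\mathcal R$, because $\bar Q$ is compact and commutes with $\rho(B)$. The projection of $c$ to $\cH_0$ has the form $c_1\oplus c_2^0$. If $P$ is the projection onto a finite dimensional invariant subspace orthogonal to $\mathcal R$, then $\Tr(QP)=\Tr(\bar QP)=0$, so $Pc(v_{pq})=0$. Such subspaces span $\cH_0\ominus\mathcal R$. Hence $c_1\oplus c_2^0$ takes values in $\mathcal R$, first on the $v_{pq}$ and then on all of $B$ by \eqref{coc}. Therefore
\[
\langle c_1(f),c_1(g)\rangle=\langle c_2^0(f),c_2^0(g)\rangle\qquad(f,g\in B).
\]
On the other hand, \eqref{square} gives
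\[
\sum_{p,q}\|c_1(v_{pq})\|^2=\Tr\psi(v)=\Tr\bar\psi(v)=\sum_{p,q}\|c_2(v_{pq})\|^2.
\]
So $c_2=c_2^0$, and $\varphi(fg)=\varphi(f)\eps(g)+\eps(f)\varphi(g)$. This implies $\varphi\circ S=-\varphi$. Since also $\varphi\circ S=\varphi$, we get $\varphi=0$.
\end{proof}

\section{The Length Functional of a Curve is Central}
We return to the quantum group $L$ of Section 4. Let $w\in M_N(H)$ be the regular representation of $G$, and put $\cK=\C^N\otimes\C^n$. For a representation $y$ of $L$, let $W_y=(\id\otimes\pi^y)(w)$. Define operators on $\cK\otimes y$ by
\[
V_y=(W_y)_{13}(U_y)_{23},\qquad D_y=(W_y)_{13}(d_y)_{23}(W_y)_{13}^*,
\]
and put
\[
\Omega_y=\tr_{\cK}(D_y^*D_y)\in\End(y).
\]
With $\cK$ as the first leg, \eqref{biunit} and \eqref{leibniz} hold for $V$ and $D$ in place of $U$ and $d$.

The algebra $H$ acts on $\End(y)$ by $\ad(x)X=\pi^y(x_1)X\pi^y(Sx_2)$. The element $\Lambda=\frac1N\sum w_{ii}$ is the normalised integral of $H$. So $\ad(\Lambda)$ is the trace preserving conditional expectation onto $\pi^y(H)'$, and $(\ad(\Lambda)X)p=pXp$. We have $\Omega_y=\ad(\Lambda)\tr_1(d_y^*d_y)$. Hence $\Omega_y$ commutes with $\pi^y(H)$, and
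\begin{equation}\label{omega}
p\Omega_yp=p\tr_1(d_y^*d_y)p,\qquad\tr\Omega_y=\|d_y\|_2^2.
\end{equation}

By Lemma \ref{natural}, there are linear maps $\sigma,\sigma':B\to\End(\cK)$ such that
\[
V_y=\sum\sigma(y_{pq})\otimes e_{pq},\qquad D_yV_y=\sum\sigma'(y_{pq})\otimes e_{pq}
\]
for all $y$. The formulas for tensor products say that $\sigma$ is multiplicative and that $\sigma'(fg)=\sigma'(f)\sigma(g)+\sigma(f)\sigma'(g)$. Both maps preserve the involution, because $W_v^{t_2}=W_v^*$ and $U(\theta)^{t_2}=U(\theta)^*$.

\begin{lem}\label{islength}
There is a finite dimensional harmonic length functional $\psi$ on $B$ with $\psi(y)=\Omega_y$ for all $y$.
\end{lem}
\begin{proof}
Put $c(f)=\sigma'(f_1)\sigma(Sf_2)$, so that $D_y=\sum c(y_{pq})\otimes e_{pq}$. Put $\psi(f)=-\tr(c(f_1)c(f_2))$. Then $\psi(1)=0$, and $\psi(y)=\Omega_y$ because $D_y$ is skew-adjoint. By Lemma \ref{appendix}, the identities \eqref{coc} and \eqref{gen} hold with $\cH=\End(\cK)$. Hence $\psi(f^*f)\leq0$ on $\ker\eps$. We have $c(y)^*c(y)=\Omega_y$ by definition, so the first equality in \eqref{square} gives $\psi\circ S=\psi$. Finally, $W_v^{t_2}$ is unitary, so $\tr_vD_v=1\otimes\tr_2d=0$. This means that $c(\chi)=0$.
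\end{proof}

We write $\bar\Omega_y=\bar\psi(y)$. The following inequality is where the constant speed of the eigenvalues first enters.

\begin{pro}\label{key}
For every irreducible representation $y$ of $L$, we have $\|p\Omega_yp\|\leq\tr\Omega_y$.
\end{pro}
\begin{proof}
We may assume $y^H\neq0$. Put $\mu=\|p\Omega_yp\|$. Fix a small real $\theta\neq0$, so that $\pi_\theta^y$ is irreducible. For small complex $s$, define an operator on $\End(y)$ by
\[
\Phi_s(X)=\tr_1\big(U_y(\theta+s)(1\otimes X)U_y(\theta-s)^{-1}\big).
\]
Let $\lambda$ be real and small. Then $U_y(\theta-i\lambda)^{-1}=U_y(\theta+i\lambda)^*$. Recall that the sum of the squared moduli of the eigenvalues of a matrix $M$ is at most $\Tr MM^*$. So Lemma \ref{deform}(2) gives, for every $a$,
\begin{align*}
n^a\,|\Tr T_y(2i\lambda)^a|&=\Big|\sum_j\zeta_je^{-2\lambda\ell_j}\Big|\leq\sum_j\big|\zeta_je^{i(\theta+i\lambda)\ell_j}\big|^2\\
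&\leq\Tr\big(U_{a,y}(\theta+i\lambda)U_{a,y}(\theta+i\lambda)^*\big)=n^a\Tr\Phi_{i\lambda}^a(1).
\end{align*}
Letting $a\to\infty$, we see that the spectral radius of $T_y(2i\lambda)$ is at most that of $\Phi_{i\lambda}$. By Lemma \ref{second} and \eqref{omega}, the former is at least $1+2\mu\lambda^2+O(\lambda^3)$.

For real $s$, the operator $\Phi_s$ is a self-adjoint contraction. Since $\pi_\theta^y$ is irreducible, $1$ is a simple eigenvalue of $\Phi_0$. By hypothesis (2) of Theorem \ref{curve}, $\Phi_0\geq-1+2/n$. So for small complex $s$, the eigenvalue of $\Phi_s$ of largest modulus is an analytic function $\kappa(s)$ with $\kappa(0)=1$. For real $s$,
\[
1\geq\kappa(s)\geq\tr\Phi_s(1)=1-\tfrac12\|U_y(\theta+s)-U_y(\theta-s)\|_2^2 .
\]
Hence $\kappa(s)=1-\gamma s^2+O(s^3)$ with $0\leq\gamma\leq2\|U_y'(\theta)\|_2^2$. The spectral radius of $\Phi_{i\lambda}$ is therefore $1+\gamma\lambda^2+O(\lambda^3)$.

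Comparing the two expansions gives $\mu\leq\|U_y'(\theta)\|_2^2$. Now let $\theta\to0$ and use \eqref{omega}.
\end{proof}

\begin{thm}\label{central}
The functional $\psi$ is central. That is, $\Omega_y$ is a scalar for every irreducible representation $y$ of $L$.
\end{thm}
\begin{proof}
Put $z=v^{\otimes b_0}$, which contains every simple $H$-module, and put $\beta=\|\Omega_z\|^{1/2}$. Note that $\|\bar\Omega_z\|^{1/2}\leq\beta$.

Let $y$ be irreducible. The top eigenspace of $\Omega_y$ is an $H$-submodule, so its tensor product with $z$ contains an $H$-invariant unit vector $\xi$. By \eqref{triangle},
\[
\|\Omega_{y\otimes z}^{1/2}\xi\|\geq\|\Omega_y\|^{1/2}-\beta.
\]
Both $\Omega_{y\otimes z}$ and $p$ respect the decomposition of $y\otimes z$ into irreducible representations of $L$. So some irreducible $y'\subseteq y\otimes z$ satisfies $\|p\Omega_{y'}p\|^{1/2}\geq\|\Omega_y\|^{1/2}-\beta$. Proposition \ref{key}, followed by \eqref{triangle} for $\bar\psi$, gives
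\[
\|\Omega_y\|^{1/2}-\beta\leq(\tr\Omega_{y'})^{1/2}\leq(\tr\Omega_y)^{1/2}+\beta.
\]

Now write $\Omega$ and $\bar\Omega$ for the operators on $v^{\otimes b}$. We have shown that $0\leq\Omega\leq M$, where $M=(\bar\Omega^{1/2}+2\beta)^2$. The operators $M$ and $\bar\Omega$ are scalar on each isotypic component. Hence $\tr(\Omega\bar\Omega)=\tr\bar\Omega^2$ and $\tr\Omega^2\leq\tr(\Omega M)=\tr(\bar\Omega M)$. Therefore
\[
\|\Omega-\bar\Omega\|_2^2=\tr\Omega^2-\tr\bar\Omega^2\leq4\beta\tr\bar\Omega^{3/2}+4\beta^2\tr\bar\Omega.
\]
By Lemma \ref{average} and Proposition \ref{variance}(1), $\tr\bar\Omega^2=O(b^2)$. So the right hand side is $O(b^{3/2})$, and Proposition \ref{variance}(2) applies.
\end{proof}

\section{Multiplicity One and the Proof of the Theorem}
For a representation $y$ of $L$, let $R_y$ be the unital algebra generated by the slices of $D_y$. These slices span the same space as the operators $\ad(x)r$, with $x\in H$ and $r$ a slice of $d_y$. So $R_y$ is a $*$-algebra which is stable under $\ad(H)$, and $R_y\pi^y(H)$ is a $*$-algebra as well.

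\begin{lem}\label{generate}
If $y$ is irreducible, then $R_y\pi^y(H)=\End(y)$.
\end{lem}
\begin{proof}
We first show that, in any representation of $L$, an $H$-invariant vector killed by $\Omega$ is $L$-invariant. By Theorem \ref{central}, the kernel of $\Omega$ is a subrepresentation $y'$. We have $d_{y'}=0$, so $U_{a,y'}(\theta)=U_{a,y'}(0)+O(\theta^2)$. These matrices are unitary, so all the numbers $\ell_j$ in Lemma \ref{deform}(2) vanish. Hence $\Tr T_{y'}(\theta)^a$ is constant in $\theta$ for every $a$, and so is the multiplicity of the eigenvalue $1$ of $T_{y'}(\theta)$. By Lemma \ref{deform}(3), $\dim(y')^H=\dim\Hom_L(1,y')$. This proves the claim.

Now let $X$ commute with $R_y$ and $\pi^y(H)$. Regard $X$ as a vector in $y\otimes\bar y=\End(y)$, on which $L$ acts by $X\mapsto y(X\otimes1)y^*$. This vector is $H$-invariant. Applying $\sigma'$ to the coefficients of $y(X\otimes1)y^*$ gives $[D_y,1\otimes X]$, which is $0$. So $D_{y\otimes\bar y}$ vanishes on $\cK\otimes X$, and $\Omega_{y\otimes\bar y}X=0$. By the claim, $X\in\End_L(y)=\C1$. The lemma follows from the double commutant theorem.
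\end{proof}

The constant speed of the eigenvalues now enters once more.

\begin{lem}\label{aligned}
Let $y$ be irreducible with $y^H\neq0$, and write $\Omega_y=\mu1$. Then $4\mu$ is an eigenvalue of $\Omega_{y\otimes y}$.
\end{lem}
\begin{proof}
Choose $m\geq2$ with $m\equiv1\pmod e$. By Lemma \ref{deform}(2),
\[
\Tr\big(U_{a,y}(\theta)^m\big)=\sum_j\zeta_je^{im\theta\ell_j}=\Tr U_{a,y}(m\theta).
\]
Give $y^{\otimes m}$ the family $(\pi_\theta^y)^{\otimes m}$. Let $\tau$ be the cyclic permutation of its legs for which $\Tr(\tau(X_1\otimes\dots\otimes X_m))=\Tr(X_1\cdots X_m)$. The left hand side above equals $\Tr((1\otimes\tau)U_{a,y^{\otimes m}}(\theta))$. Taking the trace over the first leg, we obtain
\[
\Tr\big(\tau\,T_{y^{\otimes m}}(\theta)^a\big)=\Tr T_y(m\theta)^a\qquad(a\geq1).
\]
It follows that every non-zero eigenvalue of $T_y(m\theta)$ is an eigenvalue of $T_{y^{\otimes m}}(\theta)$. By Lemma \ref{second}, one of these eigenvalues is $1-\frac12m^2\mu\theta^2+O(\theta^3)$. The same lemma, applied to $y^{\otimes m}$, shows that $m^2\mu$ is an eigenvalue of $\Omega_{y^{\otimes m}}$. By \eqref{triangle},
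\[
m\sqrt\mu\leq\|\Omega_{y\otimes y}\|^{1/2}+(m-2)\sqrt\mu\qquad\text{and}\qquad\|\Omega_{y\otimes y}\|^{1/2}\leq2\sqrt\mu.
\]
Hence $\|\Omega_{y\otimes y}\|=4\mu$.
\end{proof}

\begin{pro}\label{multone}
Every irreducible representation $y$ of $L$ satisfies $\dim y^H\leq1$.
\end{pro}
\begin{proof}
Suppose $y^H\neq0$, and write $\Omega_y=\mu1$. Let $\cY\subseteq y\otimes y$ be the eigenspace of $\Omega_{y\otimes y}$ for $4\mu$. It is non-zero by Lemma \ref{aligned} and is a subrepresentation by Theorem \ref{central}. So it is invariant under $H$ and under the slices of
\[
D_{y\otimes y}=(D_y)_{12}+(V_y)_{12}(D_y)_{13}(V_y)_{12}^*.
\]

Let $\xi\in\cY$ be a unit vector, and restrict the two summands to $\cK\otimes\xi$. Each restriction has normalised Hilbert--Schmidt norm $\sqrt\mu$; for the second we use \eqref{biunit}. Their sum has norm $2\sqrt\mu$. So the two summands agree on $\cK\otimes\cY$.

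Let $r$ be a slice of $D_y$, and let $s$ be the corresponding slice of the second summand. Then
\[
s\in\pi^y(H)\otimes\End(y),\qquad r\otimes1=s=\tfrac12(r\otimes1+s)\ \text{ on }\cY.
\]
The last operator preserves $\cY$. Hence $R_y\otimes1$ preserves $\cY$.

Let $y_1\subseteq y$ be the smallest subspace with $\cY\subseteq y_1\otimes y$. It is invariant under $R_y$. It is also invariant under $H$, because $x\otimes1=(1\otimes S(x_3))(x_1\otimes x_2)$ for $x\in H$. By Lemma \ref{generate}, $y_1=y$.

Now take $r'\in R_y\cap\pi^y(H)'$. The operator $r'\otimes1$ commutes with $s$ and preserves $\cY$. So for $\xi\in\cY$,
\[
(r'r\otimes1)\xi=(r'\otimes1)s\xi=s(r'\otimes1)\xi=(rr'\otimes1)\xi.
\]
Thus $[r',r]$ vanishes on $y_1=y$. So $r'$ commutes with $R_y$ and with $\pi^y(H)$, and it is a scalar by Lemma \ref{generate}. Since $\ad(\Lambda)$ maps $R_y$ into $R_y\cap\pi^y(H)'$, we conclude that
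\[
p\End(y)p=pR_yp=(\ad(\Lambda)R_y)\,p=\C p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
Let $y$ be an irreducible representation of $L$, and put $z=v^{\otimes b_0}$. Since $z$ contains every simple $H$-module, $y$ is a sum of at least $\dim y/\dim z$ simple $H$-modules, and the conjugate of each of them occurs in $z$. Hence
\[
\dim(y\otimes z)^H\geq\dim y/\dim z.
\]
The number of irreducible summands of $y\otimes z$ as a representation of $L$ is at most
\[
\dim\End_L(y\otimes z)=\dim\Hom_L(y,y\otimes z\otimes\bar z)\leq(\dim z)^2.
\]
By Proposition \ref{multone}, each summand contributes at most $1$ to $\dim(y\otimes z)^H$. So $\dim y\leq(\dim z)^3=J$.

Decompose $v^{\otimes b}$ into irreducible representations. For small $\theta$, the ranges of the corresponding projections $P(\theta)$ from the proof of Lemma \ref{deform} span $(\C^k)^{\otimes b}$. They are invariant under $\pi_\theta^{\otimes b}$ and have dimension at most $J$. So $\pi_\theta^{\otimes b}(A)$ satisfies $s_{2J}$ for small $\theta$, and then for all $\theta$ by analyticity.
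\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Examples and an Application}
\subsection{One faithful representation is not enough}
For every $s\geq2$ there is a finite quantum group with a faithful representation of dimension $2$ and an irreducible representation of dimension $2^s$.

Let $F=\mathbb Z_2\wr\mathbb Z_{2s}$, and let $t$ generate $\mathbb Z_{2s}$. Let $F_1$ be the group of functions $\mathbb Z_{2s}\to\mathbb Z_2$ supported in $\{0,\dots,s-1\}$. Let $F_2$ be generated by $t$ and the $s$-periodic functions. Then $F=F_1F_2$ is an exact factorisation. The associated bicrossed product gives a finite quantum group whose representation category is that of $F_1$-biequivariant $F$-graded vector spaces; see \cite[Section 2]{ENO}.

Its irreducible representations correspond to a double coset $F_1gF_1$ together with a character of $F_1\cap gF_1g^{-1}$, and have dimension $[F_1:F_1\cap gF_1g^{-1}]$. So there is one, $u$, of dimension $2$ for $g=t$, and one, $u'$, of dimension $2^s$ for $g=t^s$. We have $u'\subseteq u^{\otimes s}$, and $u'\otimes\overline{u'}$ contains the regular representation of $F_1$. Since $F_1$ and $t$ generate $F$, it follows that $u$ is faithful. Passing to the duals shows that the other hypothesis of Theorem \ref{main} cannot be dropped either.

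\subsection{There need not be a normal subgroup}
Let $\Gamma$ be the product of the dihedral groups of orders $2p$ and $2r$, where $p$ and $r$ are odd primes. Twist $\C\Gamma$ by the non-trivial unitary $2$-cocycle on the dual of a subgroup $K\cong\mathbb Z_2\times\mathbb Z_2$. Galindo and Natale \cite[Theorem 4.5]{GN} showed that the resulting Hopf algebra is simple. So the corresponding finite quantum group $G$ has no non-trivial proper normal subgroup.

Twisting does not change the algebra or the fusion rules of its modules, so $\widehat G$ has a faithful representation of dimension $4$. If $g\in\Gamma$ is a pair of non-trivial rotations, then $KgK$ generates $\Gamma$ and spans a subcoalgebra of dimension at most $16$. So $G$ has a faithful representation of dimension at most $16$. The order $4pr$ of $G$ is unbounded.

\subsection{Hadamard matrices}
A complex Hadamard matrix $M$ of order $N$ defines a magic unitary $P=(P_{ij})$. Here $P_{ij}\in M_N(\C)$ is the projection onto the entrywise quotient of rows $i$ and $j$. The Hopf image of $P$ is a quantum permutation group $G_M\subseteq S_N^+$, with fundamental representation $u$. The algebra $\End(u^{\otimes a})$ consists of the $X$ for which $X\otimes1$ commutes with $P_{1,a+1}\cdots P_{a,a+1}$. These algebras describe the standard invariant of the spin model subfactor of $M$, which has finite depth exactly when $G_M$ is finite \cite{BB,BBS}.

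\begin{cor}
Let $J=J(N,N)$.
\begin{enumerate}
\item If a complex Hadamard matrix $M$ of order $N$ has finite depth, then every irreducible representation of $G_M$ has dimension at most $J$, whatever the depth.
\item Let $M(t)$ be a real analytic family of complex Hadamard matrices of order $N$ over a compact interval. If some $G_{M(t)}$ has irreducible representations of unbounded dimension, then only finitely many values of $t$ give finite depth.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), $u$ is a faithful representation of $G_M$, and $u_{ij}\mapsto P_{ij}$ is a faithful representation of its dual. Both have dimension $N$, so Theorem \ref{main} applies.

For (2), consider the algebra generated by the operators $(\id\otimes\omega)(P_{1,a+1}\cdots P_{a,a+1})$. It is the commutant of $\End(u^{\otimes a})$. So the bound in (1) holds if and only if these algebras satisfy $s_{2J}$ for all $a$. This is a system of real analytic equations in $t$. By assumption one of them does not hold identically, so it has finitely many solutions.
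\end{proof}

\appendix
\section{The Cocycle Identity}
\begin{lem}\label{appendix}
Let $B$ be a Hopf $*$-algebra with $S^2=\id$, and let $\cK$ be a finite dimensional Hilbert space. Let $\sigma:B\to\End(\cK)$ be a unital $*$-homomorphism, and let $\sigma'$ be a $*$-preserving linear map with $\sigma'(fg)=\sigma'(f)\sigma(g)+\sigma(f)\sigma'(g)$. Put
\[
\rho(f)X=\sigma(f_1)X\sigma(Sf_2),\qquad c(f)=\sigma'(f_1)\sigma(Sf_2),\qquad\psi(f)=-\tr(c(f_1)c(f_2)).
\]
Then $\rho$ is a $*$-representation on $\End(\cK)$, with inner product $\tr(X^*Y)$, and \eqref{coc} and \eqref{gen} hold.
\end{lem}
\begin{proof}
The first assertion follows from the trace property and $S(f)^*=S(f^*)$. The identity \eqref{coc} follows by expanding $\sigma'(f_1g_1)$. Using it, $-\psi(fg)$ is the sum of the traces of
\[
c(f_1)c(f_2)\eps(g),\quad\rho(f)\big(c(g_1)c(g_2)\big),\quad c(f_1)\big(\rho(f_2)c(g)\big),\quad\big(\rho(f_1)c(g)\big)c(f_2).
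\]
The first two traces are $-\psi(f)\eps(g)$ and $-\eps(f)\psi(g)$. The third element is $\sigma'(f_1)c(g)\sigma(Sf_2)$. Since $c(f^*)^*=\sigma(Sf_2)\sigma'(f_1)$, its trace is $\langle c(f^*),c(g)\rangle$.

We have $\sigma(Sf_1)\sigma'(f_2)\sigma(Sf_3)=-\sigma'(Sf)$, so the fourth element is $-\sigma(f_1)c(g)\sigma'(Sf_2)$. Applying $\sigma'$ to $S(f_2)f_1=\eps(f)1$ gives $-\sigma'(Sf_2)\sigma(f_1)=\sigma(Sf_2)\sigma'(f_1)$. So the fourth trace is also $\langle c(f^*),c(g)\rangle$, and \eqref{gen} follows.
\end{proof}

\end{document}
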